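\documentclass[11pt, a4paper]{amsart}
\usepackage[margin = 2.7cm]{geometry}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{crl}{Corollary}
\newtheorem{lm}{Lemma}
\newtheorem{pp}{Proposition}

\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\dt}{\partial_t}
\newcommand{\ddt}{\partial_t^2}
\newcommand{\vep}{\varepsilon}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\qone}{{q^{(1)}}}
\newcommand{\qtwo}{{q^{(2)}}}
\newcommand{\betaone}{\beta^{(1)}}
\newcommand{\betatwo}{\beta^{(2)}}
\newcommand{\Pad}{{}^t\!P}

\title[Uniqueness for a strongly damped Westervelt equation]{A short proof of uniqueness in inverse problems for a strongly damped Westervelt equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

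\begin{abstract}
Li and Zhang showed that boundary measurements for a strongly damped Westervelt equation determine a time-dependent potential $q$ and the nonlinear coefficient $\beta$.
We give a short proof of both of their theorems.
It rests on one weighted energy estimate, which shows that the solution of the linearized problem with explicit exponential Dirichlet data is already a geometric optics solution.
The domain need not be convex, and it is enough that $q$ is bounded and $\beta$ is Lipschitz.
\end{abstract}

\maketitle

\section{Introduction}
High-intensity sound in a viscous fluid is commonly described by the Westervelt equation with a strong damping term.
Li and Zhang \cite{LZ} proved that a potential and the coefficient of the nonlinearity in this equation can be recovered from the boundary, even when both depend on time.
The purpose of this paper is to give a simpler proof of their results.

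To describe the problem, fix $n \geq 2$, $T>0$, and a bounded open set $\Omega \subset \Rn$ with smooth boundary.
We write
\[
Q = (0,T) \times \Omega, \qquad \Sigma = (0,T) \times \partial\Omega, \qquad P_q = \ddt - \Delta - \dt\Delta + q(t,x),
\]
and study the initial-boundary value problem
\begin{equation}\label{eq_nl}
\begin{aligned}
P_q u &= \beta(t,x)\, \ddt (u^2), & \ & \mbox{in } Q,\\
u &= h, & \ & \mbox{on } \Sigma,\\
u = \dt u &= 0, & \ & \mbox{at } t = 0.
\end{aligned}
\end{equation}
The coefficients may be real or complex.

\subsection*{Main results}
Let $\mH$ be the space of real functions $h \in C^\infty([0,T] \times \partial\Omega)$ that vanish for $t$ near $0$.
For $h \in \mH$ and small $\vep>0$, Proposition \ref{pp_nl} below gives a unique solution $u_\vep$ of (\ref{eq_nl}) with Dirichlet data $\vep h$.
The Dirichlet-to-Neumann (DN) map is defined by
\[
\Lambda_{q,\beta}(\vep h) = \partial_\nu u_\vep|_{\Sigma}.
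\]

\begin{thm}\label{thm1}
For $k=1,2$, let $q^{(k)} \in L^\infty(Q)$ and $\beta^{(k)} \in W^{1,\infty}(Q)$.
Suppose that for each $h \in \mH$,
\[
\Lambda_{\qone,\betaone}(\vep h) = \Lambda_{\qtwo,\betatwo}(\vep h)
\]
for all sufficiently small $\vep>0$.
Then $\qone = \qtwo$ and $\betaone = \betatwo$ almost everywhere in $Q$.
\end{thm}

This contains both main theorems of \cite{LZ}, whose setting is as follows.
The coefficients are smooth, $m \geq 2(\lfloor n/2 \rfloor + 1)$ is an integer, and solutions are taken in
\[
Z^m = \bigcap_{k=0}^m C^{m-k}([0,T]; H^{2k+1}(\Omega)).
\]
The DN map acts on small elements of $\mH^m$, the space of $h \in C^{2m+2}([0,T] \times \partial\Omega)$ with $\dt^j h(0,\cdot) = 0$ for $0 \leq j \leq m$.
One may also prescribe initial data $(u, \dt u)|_{t=0} = (g_0, g_1)$ and record all boundary measurements,
\[
L_{q,\beta}(g_0,g_1,h) = (u(T), \dt u(T), \partial_\nu u|_\Sigma).
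\]
This map acts on small elements of $\mathcal{G}^m$, the set of compatible triples in $H^{2m+1}(\Omega) \times H^{2m-1}(\Omega) \times C^{2m+2}([0,T] \times \partial\Omega)$.
Compatibility means that the values of $\dt^j u(0,\cdot)$ computed from the equation agree with $\dt^j h(0,\cdot)$ on $\partial\Omega$ for $0 \leq j \leq m$.

\begin{crl}\label{crl_LZ}
For $k=1,2$, let $q^{(k)}, \beta^{(k)} \in C^\infty(\bar{Q})$. Suppose that either
\begin{itemize}
\item[(a)] $L_{\qone,\betaone} = L_{\qtwo,\betatwo}$ on small data in $\mathcal{G}^m$, or
\item[(b)] $\Lambda_{\qone,\betaone} = \Lambda_{\qtwo,\betatwo}$ on small data in $\mH^m$.
\end{itemize}
Then $\qone = \qtwo$ and $\betaone = \betatwo$ on $\bar{Q}$.
\end{crl}

Case (a) is \cite[Theorem 1.1]{LZ}, where some time derivatives of $\beta$ are also required to vanish on $\{0\} \times \partial\Omega$.
Case (b) is \cite[Theorem 1.2]{LZ}, where $\Omega$ is also required to be convex.

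As in \cite{LZ}, we linearize twice and use solutions that grow like $e^{\rho^2 t + \rho\, \omega \cdot x}$.
The main difficulty is to find such solutions with zero initial data.
In \cite{LZ} this is done by extending the method of Isakov \cite{I}, by means of H\"ormander's theory of the characteristic Cauchy problem \cite[Section 12.8]{H} and an analysis of the complex roots of the symbol.
We prescribe the Dirichlet data and solve the forward problem, so that the initial conditions hold automatically.
The remainder is then estimated from the factorization
\begin{equation}\label{eq_factor}
P_q = (\partial_t - \Delta - 1)(\dt + 1) + 1 + q.
\end{equation}
After conjugation by the exponential, the heat factor gains $\rho$ and the factor $\dt+1$ gains $\rho^2$, each by one integration by parts.
The error to be corrected is only of size $\rho^2$.

The other steps become shorter as well.
The Fourier transform replaces the X-ray transform in the recovery of $q$.
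The same pair of solutions then recovers $\beta$, so we need neither three intersecting beams nor high order Sobolev bounds for the remainder.
Finally, (\ref{eq_factor}) reduces the forward problem to the heat equation, which replaces the Galerkin argument of \cite{LZ}.
Apart from basic functional analysis and Sobolev space theory, the only result we quote is the $L^p$ solvability of the heat equation.

Inverse problems for related acoustic models are studied in \cite{AUZ, FYY}, and for linear strongly damped equations with time-independent coefficients in \cite{LZ2, QFX}.
We know of no proof of the two theorems above other than the original one, but the ingredients of our argument have precedents.
The splitting into a heat equation and an ordinary differential equation appears in control theory \cite{CRZ}.
Apraiz, Lecaros and Zamorano \cite{ALZ} combine it with Carleman estimates to recover a time-independent friction coefficient from interior data.
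For the heat equation, Choulli and Kian \cite{CK} prove a Carleman estimate with the weight used here, and obtain by duality exponentially growing solutions with zero initial data.
Our bound for the heat factor is their estimate without boundary terms.
We derive it with a multiplier that is monotone along the drift, a standard device for convection-dominated problems (see \cite{AM} for instance).
Remainders that solve a homogeneous initial-boundary value problem are used for the wave equation in \cite{RS}; compare \cite{FKU} for parabolic equations.

The use of higher order linearization goes back to \cite{KLU}.
Keeping one of the interacting solutions fixed, so that only products of two solutions matter, is familiar from semilinear elliptic problems \cite{FO, LLLS}.
The $L^p$ approach to the forward Westervelt problem is due to Meyer and Wilke \cite{MW}.

The paper has three further sections.
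Section \ref{sec_well} treats the forward problem.
Section \ref{sec_goc} contains the weighted estimate and the geometric optics solutions.
Theorem \ref{thm1} and Corollary \ref{crl_LZ} are proved in Section \ref{sec_rec}.

\section{The local well-posedness}\label{sec_well}
Fix $p = n+2$ and set
\[
W = W^{1,p}(0,T; L^p(\Omega)) \cap L^p(0,T; W^{2,p}(\Omega)).
\]
Since $W \subset W^{1,p}(Q)$ and $p > \dim Q$, the space $W$ embeds compactly in $C(\bar{Q})$.
We use the Banach spaces
\begin{align*}
W_0 &= \{z \in W: \ z = 0 \text{ on } \Sigma \text{ and at } t=0\},\\
X &= \{u: \ u, \dt u \in W, \ \ u = \dt u = 0 \text{ at } t=0\}, \qquad X_0 = \{u \in X: \ u|_\Sigma = 0\},
\end{align*}
with $\|u\|_X = \|u\|_W + \|\dt u\|_W$.
If $u \in X$, then $u$ and $\dt u$ are bounded, and $u \mapsto \partial_\nu u|_\Sigma$ is continuous from $X$ to $L^p(\Sigma)$.
The classical result that we quote is \cite[Chapter IV, Theorem 9.1]{LSU}, in the following form:
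\begin{equation}\label{eq_heat}
\dt - \Delta: W_0 \to L^p(Q) \quad \text{is an isomorphism.}
\end{equation}

\begin{lm}\label{lm_linear}
For $q \in L^\infty(Q)$, the map $P_q: X_0 \to L^p(Q)$ has a bounded inverse $G_q$.
If $f = 0$ for $t<\tau$, then $G_q f = 0$ for $t < \tau$.
\end{lm}
\begin{proof}
The map $\dt + 1: X_0 \to W_0$ is an isomorphism, with inverse $z \mapsto \int_0^t e^{s-t} z(s) \diff s$.
By (\ref{eq_heat}), the operator $P_q = (\dt - \Delta)(\dt+1) - \dt + q$ is a compact perturbation of an isomorphism, so it is invertible if it is injective.

Suppose $u \in X_0$ and $P_q u = 0$ for $t<\tau$.
Let $E(t) = \int_\Omega (|\dt u|^2 + |\nabla u|^2) \diff x$.
Multiplying the equation by $\dt \bar{u}$ and using the Poincar\'e inequality, we get $E' \leq CE$ on $(0,\tau)$.
As $E(0) = 0$, we have $u = 0$ for $t<\tau$.
This proves both claims.
\end{proof}

Given $h \in \mH$, choose an extension $\tilde{h} \in C^\infty(\bar{Q})$ that vanishes near $t=0$.
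Then $v = \tilde{h} - G_q P_q \tilde{h}$ is the unique solution in $X$ of $P_q v = 0$ with $v|_\Sigma = h$.
Such solutions form the real vector space
\[
\mS_q = \{v \in X: \ P_q v = 0, \ v|_\Sigma \in \mH\}.
\]

\begin{pp}\label{pp_nl}
Let $q, \beta \in L^\infty(Q)$, and let $v \in \mS_q$ have boundary value $h$.
For small $\vep>0$, problem (\ref{eq_nl}) with Dirichlet data $\vep h$ has exactly one solution $u_\vep \in X$, and
\begin{equation}\label{eq_expansion}
u_\vep = \vep v + \vep^2 G_q\big(\beta\, \ddt (v^2)\big) + O(\vep^3) \quad \text{in } X.
\end{equation}
\end{pp}
\begin{proof}
Write $N(u) = \beta\, \ddt(u^2) = 2\beta(u\, \ddt u + (\dt u)^2)$.
Elements of $X$ and their first time derivatives are bounded, so there is $K>0$ such that
\begin{equation}\label{eq_N}
\|G_q\| \, \|N(u) - N(u')\|_{L^p(Q)} \leq K (\|u\|_X + \|u'\|_X) \|u - u'\|_X, \qquad u, u' \in X.
\end{equation}
The problem is equivalent to $u = \vep v + G_q N(u)$.
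When $\vep\|v\|_X \leq 1/(8K)$, the right-hand side is a contraction of the ball $\|u\|_X \leq 1/(4K)$ into itself.
Its fixed point satisfies $\|u_\vep\|_X \leq \vep\|v\|_X + \|u_\vep\|_X/4$, so $u_\vep = O(\vep)$.
Now (\ref{eq_N}) gives first $u_\vep - \vep v = O(\vep^2)$ and then $N(u_\vep) - \vep^2 N(v) = O(\vep^3)$, which is (\ref{eq_expansion}).

For uniqueness, we show that every solution $u \in X$ lies in this ball.
The functions $u^\tau = \vep v + G_q(\mathbf{1}_{\{t<\tau\}} N(u))$, $0 \leq \tau \leq T$, form a continuous path in $X$ from $\vep v$ to $u$.
By Lemma \ref{lm_linear} we have $u^\tau = u$ for $t<\tau$, so $N(u)$ may be replaced by $N(u^\tau)$ in this formula.
Hence $\|u^\tau\|_X \leq 1/(8K) + K\|u^\tau\|_X^2$.
This excludes $\|u^\tau\|_X = 1/(4K)$, so the path stays in the ball.
\end{proof}

\section{Geometric optics constructions}\label{sec_goc}
In this section $q \in L^\infty(Q)$, and $\|\cdot\|$ is the norm of $L^2(Q)$.
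For $\omega \in S^{n-1}$ and $\rho>0$, we set
\[
\varphi(t,x) = \rho^2 t + \rho\, \omega \cdot x, \qquad P_{q,\rho} = e^{-\varphi} P_q\, e^{\varphi}, \qquad H_\rho = e^{-\varphi}(\dt - \Delta) e^{\varphi} = \dt - \Delta - 2\rho\, \omega \cdot \nabla.
\]
Then (\ref{eq_factor}) becomes
\begin{equation}\label{eq_conj}
P_{q,\rho} = (H_\rho - 1)(\dt + \rho^2 + 1) + 1 + q.
\end{equation}

\subsection{The remainder term}
The following estimate is the main point of the paper.

\begin{lm}\label{lm_weight}
Let $R = \sup_{x \in \Omega} |x|$ and $\rho \geq 4R(1 + \|1+q\|_{L^\infty})$. Then
\[
\rho^3 \|r\| + \rho \|\dt r\| \leq 8R\, \|P_{q,\rho}\, r\|, \qquad r \in X_0.
\]
\end{lm}
\begin{proof}
Let $z = (\dt + \rho^2 + 1) r \in W_0$.
Since $r(0) = 0$, expanding the square gives
\begin{equation}\label{eq_ode}
\|z\|^2 = \|\dt r\|^2 + (\rho^2+1)^2 \|r\|^2 + (\rho^2+1) \int_\Omega |r(T)|^2 \diff x.
\end{equation}
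Next let $\mu(x) = R + \omega \cdot x$, so that $0 \leq \mu \leq 2R$ in $\Omega$, $\Delta \mu = 0$, and $\omega \cdot \nabla\mu = 1$.
As $z$ vanishes on $\Sigma$ and at $t=0$, integration by parts in the three terms of $H_\rho$ gives
\[
\mathrm{Re} \int_Q \mu \bar{z}\, H_\rho z \diff x \diff t
= \frac{1}{2} \int_\Omega \mu |z(T)|^2 \diff x + \int_Q \mu |\nabla z|^2 \diff x \diff t + \rho \|z\|^2
\geq \rho\|z\|^2.
\]
By the Cauchy--Schwarz inequality and (\ref{eq_conj}),
\[
\rho \|z\| \leq 2R\, \|H_\rho z\| \leq 2R \big(\|P_{q,\rho}\, r\| + \|z\| + \|1+q\|_{L^\infty} \|r\|\big).
\]
We have $\|r\| \leq \|z\|$ by (\ref{eq_ode}), so the last two terms contribute at most $\rho\|z\|/2$.
Thus $\rho\|z\| \leq 4R\, \|P_{q,\rho}\, r\|$.
Finally, (\ref{eq_ode}) gives $\rho^2\|r\| + \|\dt r\| \leq 2\|z\|$.
\end{proof}

Let $\mA_\omega$ be the set of real amplitudes $a \in C^\infty(\bar{Q})$ that satisfy $\omega \cdot \nabla a = 0$ and vanish near $t=0$ and $t=T$.

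\begin{pp}\label{pp_go}
For $a \in \mA_\omega$, let $v_\rho \in \mS_q$ be the solution with Dirichlet data $e^{\varphi} a|_\Sigma$.
Then, as $\rho \to \infty$,
\[
e^{-\varphi} v_\rho \to a, \qquad \rho^{-2} e^{-\varphi} \dt v_\rho \to a \qquad \text{in } L^2(Q).
\]
\end{pp}
\begin{proof}
Write $v_\rho = e^{\varphi}(a + r)$.
Then $r \in X_0$ and $P_{q,\rho}\, r = -P_{q,\rho}\, a$.
Since $\omega \cdot \nabla a = 0$, formula (\ref{eq_conj}) gives
\[
P_{q,\rho}\, a = (\dt - \Delta - 1)(\dt + \rho^2 + 1) a + (1+q) a = O(\rho^2) \quad \text{in } L^2(Q).
\]
By Lemma \ref{lm_weight}, $\|r\| = O(\rho^{-1})$ and $\|\dt r\| = O(\rho)$.
Both limits follow, because $\rho^{-2} e^{-\varphi} \dt v_\rho = a + r + \rho^{-2}(\dt a + \dt r)$.
\end{proof}

\subsection{The backward problem}
The transpose of $P_q$ is $\Pad_q = \ddt - \Delta + \dt\Delta + q$. We define
\[
\mS_q^* = \{w: \ w, \dt w \in W, \ \ \Pad_q w = 0, \ \ w = \dt w = 0 \text{ at } t=T\}.
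\]

\begin{crl}\label{crl_back}
For $b \in \mA_\omega$, there are $w_\rho \in \mS_q^*$ such that, as $\rho \to \infty$,
\[
e^{\varphi} w_\rho \to b, \qquad \rho^{-2} e^{\varphi} \dt w_\rho \to -b \qquad \text{in } L^2(Q).
\]
\end{crl}
\begin{proof}
Let $v_\rho$ be given by Proposition \ref{pp_go} for the potential $q(T-t,x)$, the direction $-\omega$, and the amplitude $b(T-t,x)$.
Take $w_\rho(t,x) = e^{-\rho^2 T} v_\rho(T-t,x)$.
\end{proof}

\section{Recovery from the DN map}\label{sec_rec}
We first record an integral identity and a density statement.

\begin{lm}\label{lm_green}
If $f \in L^p(Q)$ and $\partial_\nu G_q f = 0$ on $\Sigma$, then $\int_Q f w \diff x \diff t = 0$ for all $w \in \mS_q^*$.
\end{lm}
\begin{proof}
Let $U = G_q f$. We integrate by parts in $t$, and then in $x$, to get
\[
\int_Q (P_q U) w \diff x \diff t
= \int_Q \big( U\, \ddt w - (\Delta U)(w - \dt w) + qUw \big) \diff x \diff t
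= \int_Q U\, \Pad_q w \diff x \diff t = 0.
\]
The first step has no boundary terms because $U, \dt U, \Delta U$ vanish at $t=0$ and $w, \dt w$ vanish at $t=T$.
The second has none because $U = \partial_\nu U = 0$ on $\Sigma$.
\end{proof}

\begin{lm}\label{lm_dense}
If $f \in L^2(Q)$ and $\int_Q f ab \diff x \diff t = 0$ for all $\omega \in S^{n-1}$ and $a, b \in \mA_\omega$, then $f=0$.
\end{lm}
\begin{proof}
Let $\xi \in \Rn$ and let $\phi \in C_0^\infty((0,T))$ be real.
As $n \geq 2$, we can choose $\omega \perp \xi$.
Take $a = \phi(t)\cos(\xi \cdot x)$ and $a = \phi(t) \sin(\xi \cdot x)$ in turn, with $b = b(t)$ equal to $1$ on the support of $\phi$.
This shows that $\int_0^T f(t,\cdot)\phi(t) \diff t$, extended by zero to $\Rn$, has vanishing Fourier transform.
Since $\phi$ is arbitrary, $f=0$.
\end{proof}

We now prove Theorem \ref{thm1}.

\subsection{Recovering $q$}
Let $v \in \mS_{\qone}$, and let $v' \in \mS_{\qtwo}$ have the same Dirichlet data.
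The terms of order $\vep$ in (\ref{eq_expansion}) and the equality of the DN maps give $\partial_\nu(v - v') = 0$ on $\Sigma$.
Moreover, $v - v' \in X_0$ and $P_{\qtwo}(v - v') = (\qtwo - \qone) v$.
By Lemma \ref{lm_green},
\[
\int_Q (\qtwo - \qone)\, v w \diff x \diff t = 0, \qquad v \in \mS_{\qone}, \ w \in \mS_{\qtwo}^*.
\]
For $a, b \in \mA_\omega$, we insert the solutions $v_\rho$ and $w_\rho$ from Proposition \ref{pp_go} and Corollary \ref{crl_back}.
Since $v_\rho w_\rho \to ab$ in $L^1(Q)$, we obtain $\int_Q (\qtwo - \qone)\, ab \diff x \diff t = 0$.
Lemma \ref{lm_dense} gives $\qone = \qtwo$.

\subsection{The second-order linearization}
Write $q$ for the common potential and put $\beta = \betaone - \betatwo$.
The terms of order $\vep^2$ in (\ref{eq_expansion}) show that $\partial_\nu G_q(\beta\, \ddt(v^2)) = 0$ on $\Sigma$ for every $v \in \mS_q$.
Applying this to $v + \tilde{v}$ and $v - \tilde{v}$ and subtracting, we may replace $v^2$ by $v\tilde{v}$.
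Lemma \ref{lm_green} and one integration by parts in $t$ then give
\begin{equation}\label{eq_Ibeta}
0 = \int_Q \beta\, \ddt(v\tilde{v})\, w \diff x \diff t = -\int_Q \dt(v\tilde{v})\, \dt(\beta w) \diff x \diff t, \qquad v, \tilde{v} \in \mS_q, \ w \in \mS_q^*.
\end{equation}
Here we used that $\dt(v\tilde{v}) = 0$ at $t=0$ and $w=0$ at $t=T$.

\subsection{Recovering $\beta$}
Fix $\tilde{v} \in \mS_q$ and take $v = v_\rho$, $w = w_\rho$ as before.
The functions $\tilde{v}, \dt\tilde{v}, \beta, \dt\beta$ are bounded and do not depend on $\rho$, so
\[
\rho^{-2} e^{-\varphi} \dt(v_\rho \tilde{v}) \to \tilde{v} a, \qquad
\rho^{-2} e^{\varphi} \dt(\beta w_\rho) \to -\beta b \qquad \text{in } L^2(Q).
\]
Dividing (\ref{eq_Ibeta}) by $\rho^4$ and letting $\rho \to \infty$, we get $\int_Q \beta\tilde{v}\, ab \diff x \diff t = 0$.
By Lemma \ref{lm_dense}, $\beta\tilde{v} = 0$ for every $\tilde{v} \in \mS_q$.

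In particular $\beta e^{-\varphi} v_\rho = 0$, and in the limit $\beta a = 0$ for all $a \in \mA_\omega$.
Any real $a = \phi(t)$ with $\phi \in C_0^\infty((0,T))$ is allowed, so $\beta = 0$.
This proves Theorem \ref{thm1}. \qed

\subsection{Proof of Corollary \ref{crl_LZ}}
Let $h \in \mH$. Then $\vep h \in \mH^m$.
Also $(0,0,\vep h) \in \mathcal{G}^m$, since both sides of each compatibility condition are zero.
For small $\vep$, either hypothesis therefore says that the two solutions of (\ref{eq_nl}) in $Z^m$ with Dirichlet data $\vep h$ have the same Neumann data.

The assumption on $m$ gives $m \geq 4$ and $m \geq n+1$, so $2m - 3 > n/2 + 2$. Hence
\[
Z^m \subset C^2([0,T]; H^{2m-3}(\Omega)) \subset C^2([0,T]; C^2(\bar{\Omega})).
\]
The two solutions thus belong to $X$, and by uniqueness they are those of Proposition \ref{pp_nl}.
Theorem \ref{thm1} applies, and the coefficients agree on $\bar{Q}$ by continuity. \qed

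\end{document}
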